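\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Open problem}

\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\eps{\epsilon}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Var}{Var}

\title{Tight bounds on the dimension of sparse random graph orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random graph order $P_{\G(n,p)}$, one vertex lies below another if
$\G(n,p)$ has an increasing path from the first to the second. We determine its
dimension up to absolute constant factors throughout the sparse range: if
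$1/n\le p\ll 1/\log n$ and $c=pn$, then asymptotically almost surely the
dimension is $\Theta(\min\{ce^c,1/p\})$. This proves, in a stronger form, a
conjecture of Gao and Kumar and a conjecture of Bollob\'as and Brightwell. For
large fixed $c$, the best previous lower bound was $e^{(1/6-o_c(1))c}$. We also
show that the random bipartite order from $\B(n,n,c/n)$ has dimension
$\Theta(c\log c)$ all the way down to constant $c$.
\end{abstract}

\section{Introduction}

A graph $G$ on $[n]$ defines a poset $P_G$, in which $x$ is below $y$ when $G$
contains an increasing path from $x$ to $y$. Barak and Erd\H{o}s~\cite{BE} were
the first to study this poset for $G=\G(n,p)$, and Albert and Frieze~\cite{AF}
bounded its dimension for constant $p$. Erd\H{o}s, Kierstead and
Trotter~\cite{EKT} considered the random bipartite graph $\B(n,n,p)$ with parts
$[n]$ and $[2n]\setminus[n]$. They proved that asymptotically almost surely
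(a.a.s.) $\dim P_{\B(n,n,p)}=\Omega(pn\log pn)$ when
$\log^{1+\eps}n/n<p\le 1/\log n$; see~\cite{BHKPTW} for larger $p$. For sparse
$\G(n,p)$, the first results are due to Bollob\'as and Brightwell.

\begin{thm}[Bollob\'as and Brightwell~\cite{BB}]\label{thm:BB}
There are constants $\gamma_1,\gamma_2>0$ for which the following bounds hold
a.a.s.
\begin{enumerate}[(a)]
\item $\gamma_1/p\le\dim P_{\G(n,p)}\le\gamma_2/p$ whenever
$\log n/n\le p\ll1/\log n$.
\item $\gamma_1e^{pn}\le\dim P_{\G(n,p)}\le\gamma_2e^{pn}\log^3n$ whenever
$\frac45\log n\le pn\le\log n-\log\log n$.
\end{enumerate}
\end{thm}

They conjectured that any positive constant can take the place of $\frac45$, and
they raised the problem of constant $pn$. That problem was taken up by Gao and
Kumar.

\begin{thm}[Gao and Kumar~\cite{GK}]\label{thm:GK}
With $p=c/n$, the following bounds hold a.a.s.
\begin{enumerate}[(a)]
\item $\Omega(c/\log c)\le\dim P_{\B(n,n,p)}\le O(c\log^2c)$ for
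$2\le c\le\log^2n$.
\item $\dim P_{\G(n,p)}\ge e^{\gamma(c)c}$ for fixed $c$, where
$\gamma(c)\to1/6$ as $c\to\infty$.
\item $\dim P_{\G(n,p)}=O(c^4e^c)$ for $1\le c=o(\log n)$.
\end{enumerate}
\end{thm}

Gao and Kumar conjectured that $\dim P_{\G(n,c/n)}=e^{(1+o_c(1))c}$ for all
$1\le c\le\log n$, where $o_c(1)\to0$ as $c\to\infty$. Their upper bounds use the
theorem of F\"uredi and Kahn~\cite{FK} that a poset whose comparability graph has
maximum degree $\Delta$ has dimension $O(\Delta\log^2\Delta)$. After work of
Scott and Wood~\cite{SW}, this was recently brought down to the optimal
$O(\Delta\log\Delta)$ by Groenland, Montgomery, Nenadov and
Sauermann~\cite{GMNS}. Majumder and Mathew~\cite{MM} then obtained
$O(k\log\Delta)$ for $k$-degenerate comparability graphs. Substituting
\cite{GMNS} into the proofs in~\cite{GK} improves the upper bounds in (a) and (c)
to $O(c\log c)$ and $O(c^3e^c)$. We know of no improvement to either lower bound.

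In this paper we close the gaps in both models. For $\G(n,c/n)$ the answer is
$\Theta(ce^c)$, until this quantity reaches $1/p$. In particular, the lower bound
$e^{pn}$ of Theorem~\ref{thm:BB}(b) is too small by a factor of order $\log n$ on
most of its range. The precise statements are Theorems~\ref{thm:bip}
and~\ref{thm:main} in Section~\ref{sec:results}.

\subsection{Preliminaries and notation}

Let $P$ be a poset on a finite set $V$ with $|V|\ge2$. For $S\subseteq V$, we
write $U[S]$ and $D[S]$ for the up-set and the down-set generated by $S$; both
contain $S$. We abbreviate $U[\{x\}]$ to $U[x]$, and likewise for $D$. For
$X,Y\subseteq V$, let $\dim(X,Y)$ be the least size of a family of linear
extensions of $P$ such that, whenever $(x,y)\in X\times Y$ and $x\nleq_Py$, some
member puts $y$ below $x$. Such a family for $X=Y=V$ is a \emph{realiser}, and
$\dim P=\dim(V,V)$. If $X\times Y$ is covered by rectangles $X_i\times Y_i$, then
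$\dim(X,Y)\le\sum_i\dim(X_i,Y_i)$.

\begin{thm}[Felsner, Trotter and Wiechert~\cite{FTW}]\label{thm:FTW}
A poset with an outerplanar cover graph has dimension at most four.
\end{thm}

We use this through a variant of the decomposition bounds in~\cite{GK}.

\begin{lemma}\label{lem:remove}
Let $G$ be a graph on $V=[n]$, let $P=P_G$ and let $S\subseteq V$. If each
component of $G[U[S]\cup D[S]]$ has at most one cycle, then
$\dim P\le\dim(V\setminus S,V\setminus S)+8$.
\end{lemma}

\begin{proof}
An increasing path that starts in $U[S]$ stays there. So the cover graph of
$P[U[S]]$ is a subgraph of $G[U[S]]$, and is outerplanar. Take a realiser of
$P[U[S]]$ of size at most four, and put a linear extension of
$P[V\setminus U[S]]$ below each member. This shows that $\dim(S,V)\le4$. Dually,
$\dim(V,S)\le4$.
\end{proof}

The next lemma is the argument of~\cite{GMNS} with the two degrees kept separate
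(see also~\cite{MM}). We reproduce it in the form we need.

\begin{lemma}\label{lem:GMNS}
Let $2\le k\le\Lambda$ be integers and let $X,Y\subseteq V$. If
$|D[y]\cap X|\le k$ for all $y\in Y$ and $|U[x]\cap Y|\le\Lambda$ for all
$x\in X$, then $\dim(X,Y)=O(k\log\Lambda)$.
\end{lemma}

\begin{proof}
Take $M=4\Lambda^4$ colours and $h=\lceil2(k+1)\log M\rceil$ independent uniform
orders of the colours. Call a set $C$ of colours \emph{served} if every colour
$a$ is above $C\setminus\{a\}$ in one of the orders. Subsets of served sets are
served. A given $C$ with $|C|\le k$ is unserved with probability at most
$Me^{-h/(k+1)}\le1/M$. Hence we may fix the orders so that $k$ independent
uniform colours form an unserved set with probability at most $1/M$.

Colour $X$ at random. For $y\in Y$, the probability that the colours on
$D[y]\cap X$ are not distinct, or are not served, is at most $k^2/M$. This event
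shares variables with at most $k\Lambda$ others, and $4k^3\Lambda\le M$. By the
Lov\'asz Local Lemma, some colouring avoids all these events.

Each order of the colours gives two orders of $X$, by breaking ties with a fixed
order and with its reverse. If $(x,y)\in X\times Y$ and $x\nleq_Py$, then at most
one element of $D[y]\cap X$ has the colour of $x$. So one of the $2h$ orders puts
$x$ above all of $D[y]\cap X$. Finally, given an order of $X$, let $g(v)$ be the
highest rank of an element of $D[v]\cap X$, or $0$ if there is none. Then $g$ is
monotone on $P$, so some linear extension sorts $V$ by $g$. The resulting $2h$
extensions suffice.
\end{proof}

We also use Harris's inequality, and the following standard forms of Hall's
theorem and the Chernoff bound. If any $j$ members of a finite family of sets
cover at least $kj$ points, for every $j$, then the members have pairwise
disjoint $k$-subsets. If $\Sigma$ is a sum of independent variables with values
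in $[0,b]$, then
\begin{equation}\label{eq:chernoff}
\pr(\Sigma\ge a)\le2^{-a/b}\qquad\text{for all }a\ge6\,\ex\Sigma.
\end{equation}

\subsection{Main results}\label{sec:results}

We begin with two general theorems, each of which applies to both models. The
first bounds the dimension from below, using only the randomness of the edges
across one cut.

Let $V_1,V_2$ be disjoint finite sets, and let $A,B$ be disjoint sets of size
$N$. Fix sets $\Gamma(x)\subseteq V_1$ for $x\in A$ and $\Gamma(y)\subseteq V_2$
for $y\in B$, and put $\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$. Let $H$ be the
random bipartite graph between $V_1$ and $V_2$ with edge probability $p$. The
\emph{linked order} $Q$ is the poset on $A\cup B$ in which $A$ and $B$ are
antichains and, for $(x,y)\in A\times B$,
\[
x<_Qy\iff H\text{ has an edge between }\Gamma(x)\text{ and }\Gamma(y).
\]
Call $X\subseteq A$ \emph{$(k,s)$-avoidable} if
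\[
|\Gamma(S)\setminus\Gamma(X)|\ge k|S|\qquad
\text{for all }S\subseteq A\setminus X\text{ with }|S|\le s.
\]
We say that $A$ is a \emph{$(k,s,K)$-expander} if $\emptyset$ is
$(k,s)$-avoidable, and so are all but at most a $1/N$ fraction of the $K$-subsets
of $A$. The same definitions apply to $B$.

\begin{thm}\label{thm:linked}
There is a constant $\Delta_0$ with the following property. Let $k_A,k_B$ be
positive integers such that $\Delta=pk_Ak_BN$ satisfies $\Delta\ge\Delta_0$ and
$\Delta\log\Delta\le N$. Put
\[
s_A=\lfloor N\Delta^{-0.4}\rfloor,\quad K_A=\lceil\Delta^{0.55}\rceil,\quad
s_B=\lfloor N\Delta^{-0.7}\rfloor,\quad K_B=\lceil\Delta^{0.05}\rceil.
\]
Suppose that $A$ is a $(k_A,s_A,K_A)$-expander and $B$ is a
$(k_B,s_B,K_B)$-expander. Then, with probability at least $1-1/N$, either more
than half of the pairs in $A\times B$ are comparable in $Q$, or
$\dim Q>10^{-4}\Delta\log\Delta$.
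\end{thm}

Gao and Kumar obtain their upper bounds by showing that elements of unusually
large degree lie in trees and unicyclic pieces. Our second theorem gives this
conclusion for every sufficiently rare local property. It is in the spirit of
Beck's shattering argument~\cite{Beck}. Let $\Ball_r(v)$ be the set of vertices
within distance $r$ of $v$.

\begin{thm}\label{thm:rare}
Let $2\le c\le2\log n$, and let $1\le r\le\sqrt{\log n}$ be an integer. Let $G$
be a random graph on $[n]$ whose edges appear independently, each with
probability at most $c/n$. Suppose that each vertex $v$ is marked or not
according to a function of $v$ and the labelled graph $G[\Ball_r(v)]$, and is
marked with probability at most $c^{-1000r}$. Then a.a.s.\ the vertices within
distance $r$ of a marked vertex induce a graph with at most one cycle in each
component.
\end{thm}

For the bipartite model these theorems give the following.

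\begin{thm}\label{thm:bip}
There are absolute constants $\gamma_1,\gamma_2>0$ such that, if
$2\le c=c(n)\le n/\log n$, then a.a.s.
\[
\gamma_1c\log c\le\dim P_{\B(n,n,c/n)}\le\gamma_2c\log c.
\]
\end{thm}

\noindent{\bf Remark.} The new part is the lower bound for $c$ below the range
of~\cite{EKT}, where it gains a factor $\log^2c$ on Theorem~\ref{thm:GK}(a). The
upper bound also follows from~\cite{GK} and~\cite{GMNS}.
\smallskip

Our main theorem concerns $\G(n,p)$.

\begin{thm}\label{thm:main}
There are absolute constants $\gamma_1,\gamma_2>0$ such that, if
$1/n\le p\ll1/\log n$ and $c=pn$, then a.a.s.
\[
\gamma_1\min\{ce^c,1/p\}\le\dim P_{\G(n,p)}\le\gamma_2\min\{ce^c,1/p\}.
\]
\end{thm}

\noindent{\bf Remark.} (a) For $1\le c\le\log n$ the minimum lies between $e^c/c$
and $ce^c$. This proves the conjecture of Gao and Kumar.

(b) For $1\le c\le\log n-\log\log n$ we have $e^c\le n/\log n\le1/p$, so the
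minimum lies between $e^c$ and $e^c\log n$. Thus Theorem~\ref{thm:BB}(b) holds
down to $pn=1$, which proves the conjecture of Bollob\'as and Brightwell.

(c) The dimension becomes of order $1/p$ at $pn=\log n-2\log\log n+O(1)$.
\smallskip

Our constants are very large or very small, and the theorems do not address the
question in~\cite{GK} about the exact dimension for $c$ just above $1$. We also
leave open the following.

\begin{question}
Is there a constant $\kappa$ such that, for fixed $c$, a.a.s.\
$\dim P_{\G(n,c/n)}=(\kappa+o_c(1))ce^c$?
\end{question}

All logarithms are natural, and all implicit constants are absolute.

\section{Proof of Theorem~\ref{thm:linked}}

As in~\cite{EKT}, we reduce a realiser to short lists of high elements of $A$ and
low elements of $B$. We cannot afford a union bound over all these lists at once,
since the relations of $Q$ may be highly dependent. Instead we restrict to small
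samples, on which expansion supplies independence. We then count the patterns
that the realiser can induce on a sample, in the manner of Vapnik and
Chervonenkis~\cite{VC}.

Throughout this section $\Delta_0$ is sufficiently large. Put $\eps=10^{-4}$ and
\begin{gather*}
\ell=\log\Delta,\qquad\theta=\Delta/N=pk_Ak_B,\qquad
\tau=\lceil4\ell/\theta\rceil,\qquad R=\lfloor\ell^2\rfloor,\\
d=\lfloor\eps\Delta\ell\rfloor,\qquad\rho=\Delta^{-0.01},\qquad
\delta=\Delta^{-0.03}.
\end{gather*}
Since $\Delta\le N$, we have $4\log N\le\tau\le5\ell N/\Delta$. An $N$-set has at
most $(eN/\tau)^\tau\le\Delta^\tau$ subsets of size at most $\tau$. Both pairs
$(K,s)=(K_A,s_A)$ and $(K,s)=(K_B,s_B)$ satisfy
\begin{equation}\label{eq:par}
\Delta^{0.05}\le K\le2\Delta^{0.55},\qquad
\tfrac12N\Delta^{-0.7}\le s\le N\Delta^{-0.4},\qquad KR\tau\le s.
\end{equation}
If $N\ge\Delta^{3/2}$, pass to the dual of $Q$ and exchange the names of $A$ and
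$B$, together with their parameters. We may therefore assume that
\begin{equation}\label{eq:cases}
\text{(i) }K_A\ge N\Delta^{-0.95}\qquad\text{or}\qquad
\text{(ii) }s_B\ge\tfrac12\Delta^{1.1}.
\end{equation}
From now on, we use only \eqref{eq:par} and \eqref{eq:cases} about
$K_A,s_A,K_B,s_B$.

\begin{lemma}\label{lem:hole}
With probability at least $1-N^{-2}$, all $S\subseteq A$ and $T\subseteq B$ of
size $\tau$ have a comparable pair in $S\times T$.
\end{lemma}

\begin{proof}
We have $|\Gamma(S)|\ge k_A\tau$ and $|\Gamma(T)|\ge k_B\tau$. So the failure
probability is at most
$\Delta^{2\tau}e^{-\theta\tau^2}\le\Delta^{-2\tau}\le N^{-2}$.
\end{proof}

A \emph{profile} in $A$ is a list $\T$ of at most $R$ subsets of $A$, each of
size at most $\tau$, with $\prod_{T\in\T}(1-e^{-\theta|T|})\ge\rho$. Its
\emph{support} is the union of these subsets. Let $F(\T)$ be the set of $y\in B$
that lie above some element of every $T\in\T$. The sets in a profile are
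nonempty, so there are at most $\Delta^{\tau R}\le e^{\tau\ell^3}$ profiles.
Profiles in $B$, and the corresponding subsets $F(\T)$ of $A$, are defined
dually.

A \emph{sample} is a pair $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$, $|X|=K_A$
and $|Y|=s_B$. A \emph{pattern rule} assigns to each sample a family $\F(X,Y)$ of
at most $\exp(\Delta^{-0.04}|X||Y|)$ subsets of $X\times Y$. The family may
depend on $H$, but only through the edges meeting $\Gamma(X)$. Note that these
edges determine all relations of $Q$ involving $X$.

\begin{lemma}\label{lem:sample}
Fix a pattern rule. With probability at least $1-N^{-2}$ the following holds. Let
$(X,Y)$ be a sample in which $X$ is $(k_A,s_A)$-avoidable, let $M\in\F(X,Y)$, and
let $X'\subseteq X$. Let $(\T_x)_{x\in X'}$ be profiles in $A$ whose supports are
disjoint from each other and from $X$. Then
\[
|\{(x,y)\in M:\ x\in X',\ y\in F(\T_x)\}|
\ge\frac\rho2|M\cap(X'\times Y)|-\delta|X||Y|.
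\]
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

We first deduce the theorem.
\smallskip

\noindent{\em Proof of Theorem~\ref{thm:linked}.\ }
Let $\I$ be the set of incomparable pairs in $A\times B$. For $X\subseteq A$ and
$Y\subseteq B$ we define three families, where $X_0$ and $Y_0$ range over the
subsets of $X$ and $Y$.
\begin{itemize}
\item $\F_0(X,Y)$ consists of the sets $\I\cap(X_0\times Y_0)$.
\item $\F_1(X,Y)$ consists of the sets
$\{(x,y)\in\I\cap(X_0\times Y_0):x\in F(\T_y)\}$, where each $\T_y$ is a profile
in $B$.
\item $\F_2(X,Y)$ consists of the sets
$\{(x,y)\in\I\cap(X_0\times Y_0):x\in Z_y\}$ for which there are $d$ linear
orders of $X$ such that each $Z_y$ is an intersection of at most $R$ initial
segments of these orders.
\end{itemize}
Since $|\F_0|\le2^{|X|+|Y|}$, the family $\F_0$ is a pattern rule with the roles
of $A$ and $B$ exchanged. Now let $(X,Y)$ be a sample. In case (i)
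of~\eqref{eq:cases},
\[
\frac{\log|\F_1|}{|X||Y|}\le\frac1{s_B}+\frac{1+\tau\ell^3}{K_A}
=O(\ell^4\Delta^{-0.05}),
\]
so $\F_1$ is a pattern rule. In case (ii),
\[
\frac{\log|\F_2|}{|X||Y|}\le\frac{1+d\log K_A}{s_B}
+\frac{1+R\log(d(K_A+1))}{K_A}=O(\ell^3\Delta^{-0.05}),
\]
so $\F_2$ is a pattern rule. Let $\F=\F_1$ in case (i), and $\F=\F_2$ otherwise.

With probability at least $1-3N^{-2}\ge1-1/N$, the conclusions of
Lemma~\ref{lem:hole}, of Lemma~\ref{lem:sample} for $\F$, and of the exchanged
Lemma~\ref{lem:sample} for $\F_0$ all hold. Fix such an $H$. Suppose for a
contradiction that $|\I|\ge N^2/2$ and that $L_1,\dots,L_d$ is a realiser of $Q$,
with repetitions allowed.

For $i=1,\dots,d$ in turn, consider the elements of $A$ that belong to fewer than
$R$ of $W_1,\dots,W_{i-1}$, and let $W_i$ consist of the $\tau$ highest of them
in $L_i$. At most $d\tau/R\le6\eps N$ elements are ever used $R$ times, so this is
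well defined. For $x\in A$ put
\[
J(x)=\{i:x\in W_i\},\qquad T_i(x)=\{x'\in W_i:x<_{L_i}x'\}\quad(i\in J(x)).
\]
Let $A'$ be the set of $x\in A$ with
\begin{equation}\label{eq:typical}
|J(x)|<R\qquad\text{and}\qquad
\prod_{i\in J(x)}\bigl(1-e^{-\theta|T_i(x)|/2}\bigr)\ge\rho.
\end{equation}
At most $d\le\eps N$ elements have some $T_i(x)$ empty. Over all other elements,
the negative logarithms of the products in~\eqref{eq:typical} add up to at most
\[
d\sum_{j\ge1}-\log(1-e^{-\theta j/2})
\le\frac{2d}\theta\int_0^\infty-\log(1-e^{-t})\,dt
=\frac{\pi^2d}{3\theta}\le4\eps\ell N.
\]
As $\log(1/\rho)=\ell/100$, it follows that $|A'|\ge(1-407\eps)N\ge0.9N$. For
$x\in A'$ the list $(T_i(x))_{i\in J(x)}$ is a profile $\T$, and we write $F(x)$
for $F(\T)$. Using the lowest elements of $B$, define dually the sets
$W_i'\subseteq B$, $J(y)$, $T_i(y)$, $B'$ and $F(y)\subseteq A$.

We observe that
\begin{equation}\label{eq:blocked}
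\text{if $x\in A'$, $y\in B'$, $y\in F(x)$ and $x\in F(y)$, then $x<_Qy$.}
\end{equation}
Indeed, fix $i$. If $x\in W_i$, then $x<_{L_i}x'<_Qy$ for some $x'\in T_i(x)$.
The case $y\in W_i'$ is dual. Otherwise, since $x$ and $y$ were available at step
$i$, the order $L_i$ puts $x$ below all of $W_i$ and $y$ above all of $W_i'$. By
Lemma~\ref{lem:hole}, $W_i\times W_i'$ contains a comparable pair. So
$x<_{L_i}y$ in every case, which proves~\eqref{eq:blocked}.

\begin{claim}\label{claim:average}
Let $\M\subseteq A'\times B'$ satisfy $\M\cap(X\times Y)\in\F(X,Y)$ for every
sample $(X,Y)$. Then
\[
|\{(x,y)\in\M:y\in F(x)\}|\ge\frac\rho2|\M|-3\delta N^2.
\]
The same holds for $\F_0$ with the roles of $A$ and $B$ exchanged.
\end{claim}

Put
\begin{gather*}
\M_0=\I\cap(A'\times B'),\qquad\M_1=\{(x,y)\in\M_0:x\in F(y)\},\\
\M_2=\{(x,y)\in\M_1:y\in F(x)\}.
\end{gather*}
Then $|\M_0|\ge N^2/4$, and every restriction $\M_0\cap(X\times Y)$ lies in
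$\F_0(X,Y)$. Every restriction of $\M_1$ lies in $\F_1(X,Y)$ by definition. It
also lies in $\F_2(X,Y)$. To see this, note that for fixed $i$ the sets
$X\cap D[T_i(y)]$, $y\in W_i'$, are nested, so they are initial segments of one
order of $X$. The set $X\cap F(y)$ is their intersection over $i\in J(y)$.

We may thus apply the exchanged form of Claim~\ref{claim:average} to $\M_0$, and
then the claim itself to $\M_1$. This gives
\[
|\M_2|\ge(\rho^2/16-6\delta)N^2>0.
\]
But $\M_2\subseteq\I$, so $\M_2$ is empty by~\eqref{eq:blocked}. This
contradiction proves the theorem.\qed
\smallskip

We now prove the claim and the lemma. Both proofs use only~\eqref{eq:par}, which
is symmetric in $A$ and $B$, so they also give the exchanged statements.
\smallskip

\noindent{\em Proof of Claim~\ref{claim:average}.\ }
For $x\in A$ let $W(x)=\{x\}\cup\bigcup_{i\in J(x)}W_i$. Then $|W(x)|\le R\tau$,
and $z\in W(x)$ exactly when $x\in W(z)$. Choose a sample $(X,Y)$ uniformly at
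random. For $x\in X\cap A'$ and $i\in J(x)$, put
\[
T_i'(x)=T_i(x)\setminus\bigcup_{x'\in X\setminus\{x\}}W(x').
\]
Let $X'$ be the set of $x\in X\cap A'$ with $|T_i'(x)|\ge|T_i(x)|/2$ for all
$i\in J(x)$. For $x\in X'$, the list $\T_x=(T_i'(x))_{i\in J(x)}$ is a profile
by~\eqref{eq:typical}, and $F(\T_x)\subseteq F(x)$. The supports of these
profiles are disjoint from each other and from $X$.

Fix $x\in A'$ and condition on $x\in X$. An element $z$ is removed from $T_i(x)$
only if $X\setminus\{x\}$ meets $W(z)$, which has probability at most
$K_AR\tau/N\le\Delta^{-0.4}$. By Markov's inequality,
$\pr(x\notin X'\mid x\in X)\le2R\Delta^{-0.4}\le\delta$.

Let $\M^*=\{(x,y)\in\M:y\in F(x)\}$, and let $\chi$ be the indicator that $X$ is
not avoidable. For every sample, Lemma~\ref{lem:sample} gives
\[
|\M^*\cap(X\times Y)|\ge\frac\rho2|\M\cap(X\times Y)|
-|(X\cap A')\setminus X'|\,|Y|-(\delta+\chi)|X||Y|.
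\]
Take expectations, use $\ex\chi\le1/N\le\delta$, and multiply by
$N^2/(|X||Y|)$.\qed
\smallskip

\noindent{\em Proof of Lemma~\ref{lem:sample}.\ }
Fix $X$, $Y$, $X'$ and the profiles. Expose the edges meeting $\Gamma(X)$, and
then fix $M\in\F(X,Y)$. The union $S$ of the supports is disjoint from $X$ and
has size at most $K_AR\tau\le s_A$. By Hall's theorem, there are pairwise
disjoint $k_A$-sets $\Gamma'(z)\subseteq\Gamma(z)\setminus\Gamma(X)$ for
$z\in S$. Likewise there are pairwise disjoint $k_B$-sets
$\Gamma'(y)\subseteq\Gamma(y)$ for $y\in Y$.

Let $M'=M\cap(X'\times Y)$. For $(x,y)\in M'$, consider the event that for every
$T\in\T_x$ there is an edge between $\bigcup_{z\in T}\Gamma'(z)$ and
$\Gamma'(y)$. It implies $y\in F(\T_x)$. By Harris's inequality, its probability
is at least $\prod_{T\in\T_x}(1-e^{-\theta|T|})\ge\rho$. For different $(x,y)$
these events depend on disjoint sets of unexposed pairs, so they are independent.
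If $Z$ counts those that occur, then $\ex e^{-Z}\le e^{-\rho|M'|/2}$, and hence
\[
\pr\Bigl(Z<\frac\rho2|M'|-\delta|X||Y|\Bigr)\le e^{-\delta|X||Y|}.
\]

There are at most $N^{|X|}\le e^{\tau|X|}$ choices for $X$, at most
$(eN/|Y|)^{|Y|}\le e^{\ell|Y|}$ for $Y$, and at most $(2e^{\tau\ell^3})^{|X|}$
for $X'$ and the profiles. Including the choice of $M$, the logarithm of the
number of choices is at most
\[
\Bigl(\frac{3\tau\ell^3}{|Y|}+\frac\ell{|X|}+\Delta^{-0.04}\Bigr)|X||Y|
\le\bigl(30\ell^4\Delta^{-0.3}+\ell\Delta^{-0.05}+\Delta^{-0.04}\bigr)|X||Y|
\le\frac\delta2|X||Y|.
\]
So the failure probability is at most
$e^{-\delta|X||Y|/2}\le e^{-|Y|}\le e^{-\tau}\le N^{-2}$.\qed

\section{Proof of Theorem~\ref{thm:rare}}

In this section, put $\ell=\lfloor\log n/(10\log c)\rfloor$ and
$k=\lfloor\ell/(20r)\rfloor$. Then $r=o(\ell)$, and for large $n$ we have
$n\le c^{11\ell}$ and $rk\ge\ell/21$. A.a.s.\ $G$ has the following properties.
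\begin{enumerate}[(P1)]
\item No subgraph on at most $5\ell$ vertices has more edges than vertices.
\item $|\Ball_r(v)|\le n^{1/5}$ for every $v$.
\end{enumerate}
Indeed, a minimal graph with more edges than vertices consists of a spanning path
and one further edge at each of its ends. So (P1) fails with probability at most
$\sum_{j\le5\ell}j^2c^{j+1}/n=o(1)$. Property (P2) holds because the maximum
degree is a.a.s.\ at most $\log^2n$.

Given disjoint vertex sets $C_1,\dots,C_k$, a \emph{tour} is a sequence of fewer
than $\ell$ distinct edges $a_1b_1,\dots,a_jb_j$ of $G$ such that
\begin{itemize}
\item no edge of the sequence has both ends in the same $C_i$;
\item for each $t<j$, the vertices $b_t$ and $a_{t+1}$ are equal or lie in the
same $C_i$;
\item there are $t_1<\dots<t_k$ with $b_{t_i}\in C_i$ for all $i$.
\end{itemize}

\begin{claim}\label{claim:tour}
A.a.s.\ there are no marked vertices $v_1,\dots,v_k$ for which the sets
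$\Ball_r(v_i)$ are disjoint, have size at most $n^{1/5}$, and have a tour.
\end{claim}

Assume (P1), (P2) and the conclusion of the claim. Let $G'$ be the graph induced
by the vertices within distance $r$ of a marked vertex, and suppose that a
component of $G'$ has two cycles. Then $G'$ contains a path $\Pi$ on $\ell$
vertices. Otherwise, take a rooted spanning tree of the component and two
non-tree edges. These edges, together with the tree paths from their ends to the
root, would violate (P1).

Select every $(9r)$-th vertex of $\Pi$, starting with the first. Suppose that one
selected vertex is within distance $4r$ of two others in $G$, and add the two
shortest paths to $\Pi$. They have at most $8r$ edges in total. So each of the
two stretches of $\Pi$ between the three vertices has an edge outside them.
Deleting these two edges leaves the union connected, which contradicts (P1).

Hence at least $\ell/(18r)$ selected vertices are at pairwise distance more than
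$4r$. Choose a marked vertex within distance $r$ of each. The balls of radius $r$
around these marked vertices are disjoint, and all meet $\Pi$. Keep $k$ of the
balls that miss the first vertex of $\Pi$, numbered in the order in which $\Pi$
first enters them. The edges of $\Pi$ that are not inside one of these $k$ balls
form a tour. This contradiction proves the theorem.\qed
\smallskip

\noindent{\em Proof of Claim~\ref{claim:tour}.\ }
Fix $v_1,\dots,v_k$. Fix possible values $F_i$ of $G[\Ball_r(v_i)]$ that make
$v_i$ marked and have disjoint vertex sets $C_i$ of size at most $n^{1/5}$. Let
$\E_i$ be the event $G[\Ball_r(v_i)]=F_i$. It prescribes all pairs inside $C_i$,
and requires certain pairs leaving $C_i$ to be non-edges. A pair prescribed by
two of these events joins two of the sets $C_i$, and is a non-edge for both.
There are at most $\sqrt n$ such pairs, so
\[
\pr(\E_1\cap\dots\cap\E_k)\le(1-c/n)^{-\sqrt n}\prod_i\pr(\E_i)
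\le2\prod_i\pr(\E_i).
\]

Given all the $\E_i$, the pairs not inside any $C_i$ are still edges
independently, each with probability at most $c/n$. A tour has at most
$\ell2^\ell$ choices for $j,t_1,\dots,t_k$, and $n$ choices for $a_1$. The pair
$(b_t,a_{t+1})$, or just $b_t$ when $t=j$, has at most $|C_i|^2$ choices if
$t=t_i$. For other $t$ it has at most $n+\sum_i|C_i|^2\le2n$ choices. So the
conditional expected number of tours is at most
$n\ell(4c)^\ell\prod_i(|C_i|^2/n)$. Summing over all $v_i$ and $F_i$, the claim
fails with probability at most
\[
2n\ell(4c)^\ell\mu^k\le c^{15\ell}\mu^k,\qquad\text{where }
\mu=\max_v\ex\bigl(|\Ball_r(v)|^2\,\mathbf 1_{\{v\text{ is marked}\}}\bigr).
\]

The fourth moment of $\mathrm{Bin}(n,c/n)$ is at most $15c^4$. Exposing the ball
one layer at a time and using Minkowski's inequality, we get
$\ex|\Ball_r(v)|^4\le(1+2c)^{4r}\le c^{12r}$. By Cauchy--Schwarz,
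$\mu\le c^{6r-500r}$. Hence $c^{15\ell}\mu^k\le c^{15\ell-494\ell/21}=o(1)$.\qed

\section{Random bipartite orders: proof of Theorem~\ref{thm:bip}}

For the lower bound we may assume $c\ge\Delta_0$, since the dimension is at least
one. The poset $P_{\B(n,n,c/n)}$ is the linked order with $\Gamma(v)=\{v\}$ for
all $v$. With $k_A=k_B=1$ every set is avoidable, $\Delta=c$, and $c\log c\le n$.
A.a.s.\ there are $o(n^2)$ comparable pairs. So Theorem~\ref{thm:linked} gives
dimension greater than $10^{-4}c\log c$.

For the upper bound, mark the vertices of degree greater than $2000c$, and let
$S$ be the set of them. By~\eqref{eq:chernoff}, each vertex is marked with
probability at most $2^{-2000c}\le(2c)^{-1000}$. If $c>\log n$, then a.a.s.\ $S$
is empty. Otherwise we apply Theorem~\ref{thm:rare} with $(2n,2c,1)$ in place of
$(n,c,r)$. In both cases the hypothesis of Lemma~\ref{lem:remove} holds a.a.s.
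Lemma~\ref{lem:GMNS} with $k=\Lambda=\lceil2000c\rceil+1$ completes the
proof.\qed

\section{Non-bipartite orders: proof of Theorem~\ref{thm:main}}

Throughout this section $G\sim\G(n,p)$, $P=P_G$ and $c=pn$, and $c_0$ is a
sufficiently large absolute constant. For $n'\le n$, the subposet of $P$ on
$[n']$ is distributed as $P_{\G(n',p)}$. So for fixed $p$ the dimension is
stochastically increasing in $n$.

We need two estimates. The first is close to~\cite[Lemma~3.1]{BB}.

\begin{lemma}\label{lem:growth}
Let $v\in[n]$, $0\le j\le n-v$ and $Z_j=|U[v]\cap[v,v+j]|$. For all integers
$i\ge1$ and all $\lambda>0$,
\begin{enumerate}[(a)]
\item $\ex Z_j^i\le i!\,(1+p)^{ij}$;
\item $\pr(Z_j\ge\lambda e^{pj})\le2e^{-\lambda/2}$;
\item $\ex Z_j\ge(1+p)^j(1-pe^{pj})$.
\end{enumerate}
The corresponding bounds hold for down-sets.
\end{lemma}

\begin{proof}
We have $Z_0=1$. Given $Z_j=z$, the next value is $z+1$ with probability
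$1-(1-p)^z\in[pz-p^2z^2/2,\,pz]$, and is $z$ otherwise. An increment multiplies
$z(z+1)\cdots(z+i-1)$ by $1+i/z$. So the expectation of this product after $j$
steps is at most $i!\,(1+ip)^j$, which gives (a). By (a),
$\ex\exp(Z_je^{-pj}/2)\le2$, which gives (b). Finally,
$\ex Z_{j+1}\ge(1+p)\ex Z_j-p^2(1+p)^{2j}$. Dividing by $(1+p)^{j+1}$ and summing
gives (c).
\end{proof}

\begin{lemma}\label{lem:variance}
Let $f$ be a real function on the posets on $[n]$, such that adding any $j$
comparable pairs to a poset changes $f$ by at most $bj$. Then
$\Var f(P)\le2b^2ne^{2pn}$.
\end{lemma}

\begin{proof}
For $u<v$, let $\partial_{uv}f$ be the difference between the values of $f$ with
and without the edge $uv$. This edge creates new comparable pairs only in
$D[u]\times U[v]$, and the sets $D[u]$ and $U[v]$ are independent. By the
Efron--Stein inequality and Lemma~\ref{lem:growth}(a),
\[
\Var f(P)\le p\sum_{u<v}\ex(\partial_{uv}f)^2
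\le4b^2p\sum_{u<v}e^{2p(n-v+u)}\le2b^2ne^{2pn}.\qedhere
\]
\end{proof}

In both halves of the proof we split $[n]$ into an initial segment $V_1$ and a
final segment $V_2$, and put
\[
\Gamma(x)=U[x]\cap V_1\quad(x\in V_1),\qquad
\Gamma(y)=D[y]\cap V_2\quad(y\in V_2).
\]
These sets are determined by $G[V_1]$ and $G[V_2]$. For $x\in V_1$ and
$y\in V_2$, we have $x<_Py$ exactly when $G$ has an edge between $\Gamma(x)$ and
$\Gamma(y)$.

\subsection{Lower bound}

Here $|V_1|=\lfloor n/3\rfloor$. Let
$\beta=\frac14\pr(\mathrm{Po}(1/2000)=126)$, where $\mathrm{Po}$ denotes a
Poisson variable, and put
\[
N=\lceil\beta/p\rceil,\qquad k_A=\lfloor e^{p|V_1|}/100\rfloor,\qquad
k_B=\lfloor e^{p|V_2|}/100\rfloor.
\]
Define $\Delta,s_A,K_A,s_B,K_B$ as in Theorem~\ref{thm:linked}. We work under the
assumptions
\begin{equation}\label{eq:range}
p\to0,\qquad c\ge c_0,\qquad ce^c\le1/p.
\end{equation}
They imply $n\le p^{-1}\log(1/p)$. They also imply $pe^c\to0$, since $pe^c\le1/c$
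always and $pe^c\le\sqrt p$ when $c\le\frac12\log(1/p)$. Moreover
$\Delta=\Theta(e^c)$, $\Delta\ge\Delta_0$ and $\Delta\log\Delta\le Npe^cc\le N$.

\begin{lemma}\label{lem:expander}
Assume~\eqref{eq:range}. A.a.s.\ there are antichains $A\subseteq V_1$ and
$B\subseteq V_2$ of size $N$, determined by $G[V_1]$ and $G[V_2]$, such that $A$
is a $(k_A,s_A,K_A)$-expander and $B$ is a $(k_B,s_B,K_B)$-expander.
\end{lemma}

\noindent{\em Proof of the lower bound in Theorem~\ref{thm:main}.\ }
For $c<c_0$ the bound is trivial if $\gamma_1$ is small. If $ce^c>1/p$, replace
$n$ by the largest $n'$ with $pn'e^{pn'}\le1/p$; then $pn'e^{pn'}\sim1/p$. So it
suffices to prove $\dim P=\Omega(ce^c)$ under~\eqref{eq:range}.

Condition on $G[V_1]$ and $G[V_2]$, and take $A,B$ from
Lemma~\ref{lem:expander}. Then $P[A\cup B]$ is a linked order that satisfies the
hypotheses of Theorem~\ref{thm:linked}. By Lemma~\ref{lem:growth}(a), the
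unconditional expected number of comparable pairs in $P$ is at most
$e^c/p=o(N^2)$. Hence a.a.s.\ $\dim P>10^{-4}\Delta\log\Delta=\Omega(ce^c)$.\qed
\smallskip

To prove Lemma~\ref{lem:expander}, we first find many vertices whose up-sets are
large and evenly spread. One further layer of random edges then turns this into
expansion of all small sets.
\smallskip

\noindent{\em Proof of Lemma~\ref{lem:expander}.\ }
We construct $A$, and write $t=p|V_1|$ and $(k,s,K)=(k_A,s_A,K_A)$. The
construction of $B$ is the same, with $V_2$ taken in reverse order. We have
$e^t=O(\Delta^{1/3})$ on the first side and $e^t=O(\Delta^{2/3})$ on the second.
So on both sides
\begin{equation}\label{eq:slack}
e^t=O\bigl((N/s)^{20/21}\bigr),\qquad Ke^t\log n=O(N^{0.9}),\qquad
s/N\le\Delta^{-0.4}.
\end{equation}
Let $m=\lceil1/p\rceil$, $I_0=[1,m]$ and $I_1=[m+1,2m]$. Both intervals lie in
$V_1$.

\emph{Step 1: evenly spread up-sets.} Consider sets of pairs $(z,w)$, with
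$z\in I_1$ and $w\in\Gamma(z)$, in which no vertex occurs more than $40e^t$ times
in either coordinate. Let $f$ be the largest size of such a set. Discarding all
pairs with $|\Gamma(z)|>40e^t$ or $|D[w]|>40e^t$ shows that
\[
f\ge\sum_{z\in I_1}|\Gamma(z)|-\frac1{40e^t}
\Bigl(\sum_{z\in I_1}|\Gamma(z)|^2+\sum_{w\in V_1}|D[w]|^2\Bigr).
\]
By Lemma~\ref{lem:growth}(c), $\ex|\Gamma(z)|\ge(e^{-2}-o(1))e^t\ge e^t/10$ for
$z\in I_1$. By Lemma~\ref{lem:growth}(a), each sum of squares has expectation at
most $\sum_{0\le j<|V_1|}2e^{2pj}\le me^{2t}$. Thus $\ex f\ge me^t/20$.
Lemma~\ref{lem:variance}, applied to $G[V_1]$, gives
$\Var f\le2ne^{2t}=o(m^2e^{2t})$. So a.a.s.\ $f\ge me^t/25$.

In an optimal set of pairs, at least $m/2000$ vertices $z$ then occur at least
$e^t/50\ge2k$ times as a first coordinate. We obtain a set $Z\subseteq I_1$ of
size $\lceil m/2000\rceil$ and $2k$-sets $\Gamma_0(z)\subseteq\Gamma(z)$ for
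$z\in Z$, such that no vertex lies in more than $40e^t\le8000k$ of them.
Consequently, for every $C\subseteq V_1$,
\begin{equation}\label{eq:spread}
|\{z\in Z:|\Gamma_0(z)\setminus C|<k\}|\le8000|C|.
\end{equation}
These choices depend only on $G[V_1\setminus I_0]$.

\emph{Step 2: the set $A$.} A.a.s.\ $G[I_0]$ has $(e^{-1}+o(1))m\ge m/3$ isolated
vertices. Each of them independently has exactly $126$ neighbours in $Z$ with
probability $4\beta+o(1)$. So a.a.s.\ at least $N$ of them do, and we let $A$
consist of the first $N$. It is an antichain. Condition on $A$ and on all of
$G[V_1]$ except the edges between $A$ and $Z$. The neighbourhoods in $Z$ of the
vertices of $A$ are then independent uniform $126$-subsets of $Z$. For $x\in A$,
the set $\Gamma(x)$ is determined by the neighbourhood of $x$ alone.

\emph{Step 3: expansion.} Fix $X\subseteq A$ with $|X|\le K$, and expose the
neighbourhoods of its vertices. Suppose that
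\begin{equation}\label{eq:small}
|\Gamma(X)|\le6Ke^t\log n.
\end{equation}
Fix $S\subseteq A\setminus X$ of size $j$, where $1\le j\le s$. Expose the $126j$
edges from $S$ to $Z$ one at a time, in a random order at each vertex of $S$.
Maintain a set $C$, initially $\Gamma(X)$. A step that reveals the end $z\in Z$
\emph{succeeds} if $|\Gamma_0(z)\setminus C|\ge k$, and in that case we add $k$
elements of $\Gamma_0(z)\setminus C$ to $C$. We stop after $j$ successes, at which
point $|\Gamma(S)\setminus\Gamma(X)|\ge kj$.

Until then $|C|\le|\Gamma(X)|+kj$. By \eqref{eq:slack}--\eqref{eq:small}, each
step fails with conditional probability at most
\[
\frac{8000|C|}{|Z|-126}=O\Bigl(\frac{e^tj}N+\frac{Ke^t\log n}N\Bigr)
=O\bigl((j/N)^{1/21}\bigr)\le(j/N)^{1/25}.
\]
The last inequality holds because $j/N\le\Delta^{-0.4}$ and $c_0$ is large. If we
never reach $j$ successes, then at least $125j$ steps fail. This has probability
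at most $2^{126j}(j/N)^{5j}$. Therefore the probability that $X$
satisfies~\eqref{eq:small} but is not $(k,s)$-avoidable is at most
\[
\sum_{j=1}^s\Bigl(\frac{eN}j\Bigr)^j2^{126j}\Bigl(\frac jN\Bigr)^{5j}
\le\sum_{j=1}^s\Bigl(\frac jN\Bigr)^{3j}\le2N^{-3}.
\]
So a.a.s.\ $\emptyset$ is avoidable. By Markov's inequality, a.a.s.\ at most a
$1/N$ fraction of the $K$-sets satisfy~\eqref{eq:small} without being avoidable.
Finally, Lemma~\ref{lem:growth}(b) shows that a.a.s.\ $|\Gamma(v)|\le6e^t\log n$
for all $v\in V_1$, and then every $K$-set satisfies~\eqref{eq:small}.\qed

\subsection{Upper bound}

By monotonicity and Theorem~\ref{thm:BB}(a), applied with $n^2$ vertices, a.a.s.\
$\dim P=O(1/p)$. If $c>\log n$, then $1/p<ce^c$ and we are done. If $c<c_0$, we
may increase $n$ to $\lceil c_0/p\rceil$. So it remains to prove that a.a.s.\
$\dim P=O(ce^c)$ when $c_0\le c\le\log n$.

Now let $|V_1|=\lfloor n/2\rfloor$. The \emph{weight} $w(v)$ of a vertex is the
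least $w\in\{1,2,4,\dots\}$ with $|\Gamma(v)|\le we^{c/2}$. We call $v\in V_i$
\begin{itemize}
\item \emph{heavy} if one of $U[v]$ and $D[v]$ has more than $e^{2c}$ elements,
or more than $e^{0.6c}$ elements in $V_i$;
\item \emph{overloaded} if it is comparable to more than $72e^c/w(v)$ vertices
$u\in V_{3-i}$ with $w(u)\ge w(v)$.
\end{itemize}
Let $S$ be the set of vertices that are heavy or overloaded.

\begin{lemma}\label{lem:key}
A.a.s.\ each component of $G[U[S]\cup D[S]]$ has at most one cycle.
\end{lemma}

\noindent{\em Proof of the upper bound in Theorem~\ref{thm:main}.\ }
Let $V_i'=V_i\setminus S$. By Lemmas~\ref{lem:remove} and~\ref{lem:key}, it
suffices to bound $\dim(V_i',V_j')$ for $i,j\in\{1,2\}$. The natural order shows
that $\dim(V_2',V_1')\le1$. Since $V_i'$ has no heavy vertex,
Lemma~\ref{lem:GMNS} gives $\dim(V_i',V_i')=O(ce^{0.6c})$.

All weights outside $S$ are at most $2e^{0.1c}$. For each such weight $w$, apply
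Lemma~\ref{lem:GMNS} to
\[
X=\{x\in V_1':w(x)\ge w\},\qquad Y=\{y\in V_2':w(y)=w\},
\]
with $k=\lceil72e^c/w\rceil$ and $\Lambda=\lceil e^{2c}\rceil$. This gives
$\dim(X,Y)=O(ce^c/w)$. The dual of the lemma gives the same bound for the
rectangle defined by $w(x)=w$ and $w(y)\ge w$. These rectangles cover
$V_1'\times V_2'$. Summing over the powers of two $w$, we obtain
$\dim(V_1',V_2')=O(ce^c)$.\qed
\smallskip

\noindent{\em Proof of Lemma~\ref{lem:key}.\ }
Let $\E$ be the event that
\[
\sum_{v\in V_i}|\Gamma(v)|^j\le3e^{jc/2}/p\qquad
\text{for }i\in\{1,2\}\text{ and }j\in\{1,3\}.
\]

\begin{claim}\label{claim:moments}
$\pr(\E)\ge1-n^{-1/2}$ for large $n$.
\end{claim}

\begin{claim}\label{claim:bad}
For every $v$, the probability that $\E$ holds and $v\in S$ is at most
$\exp(-e^{c/20})$.
\end{claim}

If $c\ge40\log\log n$, the claims show that a.a.s.\ $S$ is empty. So assume that
$c<40\log\log n$. Put $h=\lceil c^{2003}\rceil$ and $r=2h$, so that
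$r\le\sqrt{\log n}$ for large $n$. Call $v$ \emph{tall} if some increasing path
with $h$ edges has an end in $\Ball_h(v)$. Mark $v$ if it is tall or lies in $S$.

The graph $G[\Ball_r(v)]$ determines whether $v$ is tall. If $v$ is not tall,
then every increasing path with an end in $\Ball_h(v)$ has fewer than $h$ edges.
In that case all vertices comparable to $v$ lie in $\Ball_h(v)$, and their
up-sets and down-sets can be read from $G[\Ball_r(v)]$. So this graph determines
whether $v$ is marked.

If $v$ is tall, take the increasing path together with a shortest path from $v$
to it, of length $j\le h$. For each $j$, the expected number of such
configurations is at most $c^{h+j}/h!$. Hence $v$ is tall with probability at
most $(h+1)c^{2h}/h!\le(2ec^2/h)^h$. By the two claims, $v$ is marked with
probability at most
\[
(2e/c)^hc^{-2000h}+\exp(-e^{c/20})+n^{-1/2}\le c^{-1000r}.
\]
Here we used $c\ge c_0$ for the first two terms and $c<40\log\log n$ for the
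third.

Every vertex of $U[S]\cup D[S]$ is within distance $h$ of $S$ or is itself tall.
The lemma now follows from Theorem~\ref{thm:rare}.\qed
\smallskip

\noindent{\em Proof of Claim~\ref{claim:moments}.\ }
Fix $i$ and $j$. Let $b=6e^{c/2}\log n$ and
$f=\sum_{v\in V_i}\min\{|\Gamma(v)|,b\}^j$. By Lemma~\ref{lem:growth}(b), $f$
differs from the sum in $\E$ with probability at most $2n^{-2}$. By
Lemma~\ref{lem:growth}(a),
\[
\ex f\le\frac{j!\,e^{jp|V_i|}}{jp}\le(2+o(1))\frac{e^{jc/2}}p.
\]
Each new comparable pair changes $f$ by at most $jb^{j-1}$. So
Lemma~\ref{lem:variance}, applied to $G[V_i]$, gives $\Var f=O(ne^{jc}\log^4n)$.
By Chebyshev's inequality,
$\pr(f>3e^{jc/2}/p)=O(np^2\log^4n)=O(n^{-1}\log^6n)$.\qed
\smallskip

\noindent{\em Proof of Claim~\ref{claim:bad}.\ }
By symmetry, take $v=y\in V_2$. Put $\eta=2\exp(-e^{0.1c}/2)$. By
Lemma~\ref{lem:growth}(b), $y$ is heavy with probability at most $4\eta$.

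Call $u\in V_1$ \emph{large} if $|D[u]|>e^{0.6c}$. This has probability at most
$\eta$. It depends only on the edges inside $[1,u]$, whereas $u<_Py$ depends only
on the edges inside $[u,y]$. So the probability that some large vertex lies below
$y$ is at most $\eta\,\ex|D[y]|\le\eta e^c$.

Now condition on $G[V_1]$ and $G[V_2]$. Suppose that $\E$ holds and that
$|\Gamma(y)|\le e^{0.6c}$, so that $w=w(y)\le2e^{0.1c}$. For $u\in V_1$, let
$\alpha(u)$ be the number of $x\in D[u]$ with $w(x)\ge w$. Then
\[
\sum_{u\in V_1}\alpha(u)=\sum_{x\in V_1:\,w(x)\ge w}|\Gamma(x)|
\le\frac{12e^{c/2}}{pw^2}.
\]
For $w=1$ this follows from the case $j=1$ of $\E$. For $w\ge2$ it follows from
the case $j=3$, because every $x$ in the sum has $|\Gamma(x)|>we^{c/2}/2$.

Let $\Sigma$ be the sum of $\alpha(u)$ over all edges $uu'$ of $G$ in which
$u\in V_1$ is not large and $u'\in\Gamma(y)$. It is a sum of independent
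variables with values in $[0,e^{0.6c}]$, and
\[
\ex\Sigma\le p\,|\Gamma(y)|\sum_{u\in V_1}\alpha(u)\le12e^c/w.
\]
By~\eqref{eq:chernoff}, $\pr(\Sigma\ge72e^c/w)\le2^{-36e^{0.3c}}\le\eta$. If $y$
is overloaded and no large vertex lies below it, then $\Sigma>72e^c/w$.
Altogether, the probability in the claim is at most
$(5+e^c)\eta\le\exp(-e^{c/20})$.\qed

\end{document}
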